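\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\He}{\mathbf{H}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ole}{\preceq}
\newcommand{\oge}{\succeq}
\newcommand{\tJ}{\tilde J}
\newcommand{\tE}{\tilde E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE BERNSTEIN--ANDRIEVSKII THEOREM ON
APPROXIMATION BY ENTIRE FUNCTIONS ON SUBSETS OF THE REAL LINE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Andrievskii extended Bernstein's constructive description of H\"older classes
to closed subsets of the real line with infinitely many gaps. We give short
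proofs of his direct and inverse theorems and of his geometric description of
the underlying metric. The approximating entire function is built one gap at a
time by ordinary convolution. The estimates for the Levin conformal mapping
come from one area computation and the maximum principle.
\end{abstract}

\section{Introduction and Main Results}

Let $E\subset\R$ be closed and unbounded. We write $BC(E)$ for the space of
bounded continuous functions $f:E\to\C$ with the supremum norm
$\|f\|_{C(E)}$, and $E_\si$ for the entire functions whose exponential type
does not exceed $\si>0$. Put
$$A_\si(f,E):=\inf_{g\in E_\si}\|f-g\|_{C(E)}.$$
Bernstein proved that, for $0<\alpha<1$, the relation
$A_\si(f,\R)=O(\si^{-\alpha})$ characterizes the H\"older class of order
$\alpha$ (see \cite{tim}). Unions of regularly distributed segments were
studied by Shirokov and by Silvanovich and Shirokov (see, for example,
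\cite{shi}, \cite{silshi}). Andrievskii \cite{and} obtained an analogue of
Bernstein's theorem for sets whose gaps may have very different lengths and may
accumulate at finite points. Our purpose is to give a simpler proof of his
results.

Let $J_j=(a_j,b_j)$ be the components of $\R\setminus E$, which we call gaps.
Denote length by $|\cdot|$ and Euclidean distance by $d(\cdot,\cdot)$. As in
\cite{and}, the standing assumptions are that for every $j$,
\begin{equation}\label{bdd}
|J_j|\le C_1,
\end{equation}
\begin{equation}\label{sum}
\sum_{k\ne j}\left(\frac{|J_k|}{d(J_k,J_j)}\right)^2\le C_2.
\end{equation}

Smoothness on $E$ is measured by means of the Levin mapping
(\cite[Theorem 3.1]{lev}; see also \cite[Section 2]{and08}). This is a
conformal mapping $\phi$ of $\He:=\{\Im z>0\}$ onto a comb domain
$$\He_E=\He\setminus\bigcup_jJ_j',\qquad J_j'=(u_j,u_j+iv_j],$$
with $\phi(\infty)=\infty$ and $\phi(i)=i$. It is continuous in
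$\overline\He$. On the real line $\Re\phi$ is nondecreasing, $\phi(E)=\R$, and
$\phi(J_j)=J_j'$. The formula
$$\rho_E(x_1,x_2)=\rho_E(x_2,x_1):=\operatorname{diam}\phi([x_1,x_2])
\qquad(x_1,x_2\in E,\ x_1\le x_2)$$
defines a metric on $E$.

To describe this metric geometrically, fix $C$ with
$0<C<\min(1,C_2^{-1/2}/2)$ and set
$$c:=C/2,\qquad \tJ_j:=(a_j-c|J_j|,\,b_j+c|J_j|).$$
For $x_1<x_2$ in $E$ write $h:=x_2-x_1$, $d_j:=d([x_1,x_2],J_j)$, and
$$
\tau_E(x_1,x_2):=\begin{cases}
(|J_j|/d_j)^{1/2}h&\text{if $x_1,x_2\in\tJ_j$ and $h<d_j$ for some $j$},\\
(|J_j|h)^{1/2}&\text{if $x_1,x_2\in\tJ_j$ and $d_j\le h\le c|J_j|$ for some $j$},\\
h&\text{in all other cases.}
\end{cases}
$$

\begin{theorem}\label{th1}
There is $C_3=C_3(E,C)$ such that for all $x_1<x_2$ in $E$,
$$C_3^{-1}\tau_E(x_1,x_2)\le\rho_E(x_1,x_2)\le C_3\tau_E(x_1,x_2).$$
\end{theorem}

Let
$$\om^*_{f,E}(\de):=\sup\{|f(x_2)-f(x_1)|:\ x_1,x_2\in E,\
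\rho_E(x_1,x_2)\le\de\}.$$
The main result of \cite{and} says that for $f\in BC(E)$ and $0<\alpha<1$,
\begin{equation}\label{main}
A_\si(f,E)=O(\si^{-\alpha})\ \ (\si\to\infty)
\quad\Longleftrightarrow\quad
\om^*_{f,E}(\de)=O(\de^\alpha)\ \ (\de\to+0).
\end{equation}
It is a special case of the next two theorems. In both of them $\om$ is a
positive nondecreasing function on $(0,\infty)$ such that $\om(+0)=0$ and
\begin{equation}\label{om}
\om(t\de)\le2t\,\om(\de)\qquad(\de>0,\ t>1).
\end{equation}
The constants $C_4$ and $C_5$ depend only on $E$.

\begin{theorem}\label{th2}
If $f\in BC(E)$ and $\om^*_{f,E}(\de)\le\om(\de)$ for all $\de>0$, then
$$A_\si(f,E)\le C_4\,\om(1/\si)\qquad(\si>0).$$
\end{theorem}

\begin{theorem}\label{th3}
If $f\in BC(E)$ and $A_\si(f,E)\le\om(1/\si)$ for all $\si\ge1$, then
$$|f(x_2)-f(x_1)|\le C_5\,\Omega(\rho_E(x_1,x_2))
\qquad(x_1,x_2\in E,\ x_1\ne x_2),$$
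where
$$\Omega(\de):=\de\left(\|f\|_{C(E)}+\int_\de^1\frac{\om(t)}{t^2}\,dt\right)
\qquad(0<\de\le1/2)$$
and $\Omega(\de):=\Omega(1/2)$ for $\de>1/2$.
\end{theorem}

To obtain (\ref{main}), take $\om(\de)$ to be a large multiple of
$\de^\alpha$ and recall that $f$ is bounded. All three theorems are due to
Andrievskii. Theorem~\ref{th2} is slightly stronger than his version, which
assumes $\si\ge1$ and has the additional term $\|f\|_{C(E)}/\si$ on the right.

The proof in \cite{and} is the only one known to us in this generality. It uses
modules of path families, distortion theorems for prime ends, conformal
mappings of two auxiliary domains, a Whitney extension of an antiderivative of
$f$, and Dzyadyk-type approximations of the Cauchy kernel. None of these is
needed here. Our main observation is that the direct theorem is local. The
function $f$ is the sum of a function that is smooth in the Euclidean sense and
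of one correction for each gap. The correction for $J_j$ is approximated on
$\R\setminus J_j$, where the Levin mapping is an explicit square root. Its
approximant may be very large on $J_j$, but the error decays quickly away from
$\tJ_j$, so the approximants can simply be added.

Apart from the existence of $\phi$, which is part of the statements, we use
only textbook facts: the Poisson, Schwarz, and Herglotz formulas, the
Schwarz--Pick and Harnack inequalities, and the reflection, maximum, and
Phragm\'en--Lindel\"of principles.

We write $a\ole b$ if $a$ is at most $b$ times a constant depending only on $E$
and $C$, and $a\asymp b$ if $a\ole b\ole a$. For Theorems~\ref{th2}
and~\ref{th3} any fixed admissible $C$ will do. Area measure is denoted by
$dm$. By (\ref{sum}),
$d(J_j,J_k)\ge C_2^{-1/2}\max(|J_j|,|J_k|)$ for $k\ne j$, so the intervals
$\tJ_j$ have pairwise disjoint closures. Hence the two {\it collars}
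$$[a_j-c|J_j|,\,a_j],\qquad[b_j,\,b_j+c|J_j|]$$
of $J_j$ lie in $E$. The endpoints of $\tJ_j$ are interior points of $E$ and
belong to
$$\tE:=\R\setminus\bigcup_j\tJ_j\subset E.$$

Section 2 contains the estimates for $\phi$ and the proof of
Theorem~\ref{th1}. Section 3 solves the approximation problem for a single gap.
Theorems~\ref{th2} and~\ref{th3} are proved in Sections 4 and 5.

\section{The Levin Conformal Mapping}

Put $M(z)=M(\bar z):=\Im\phi(z)$ for $z\in\overline\He$. This function is
continuous in $\C$ and vanishes on $E$. Since $\Re\phi$ is constant on each
gap, the reflection principle shows that $M$ is harmonic in $\C\setminus E$.
The Herglotz formula gives a positive measure $\mu$ such that
\begin{equation}\label{her}
\frac{M(x+iy)}{y}=\kappa+\int_\R\frac{d\mu(t)}{(t-x)^2+y^2}\quad(y>0),
\qquad \kappa=\lim_{y\to\infty}\frac{\phi(x+iy)}{iy}\ge0,
\end{equation}
where $\kappa$ does not depend on $x$. In particular, $M(x+iy)/y$ is
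nonincreasing in $y>0$.

The link between square summability of the gaps and linear behavior of $M$ is
known; see \cite{and}, \cite{and08}, and the related criteria in \cite{cartot},
\cite{cargar}. We prove the required uniform estimate directly. The argument is
a logarithmic relative of the Dirichlet integral estimates for comb mappings in
\cite{karkor}, combined with a differential inequality of the kind used in
Ahlfors' length--area method \cite{ahl}.

\begin{lemma}\label{lem1}
We have $\kappa>0$ and
\begin{equation}\label{lin}
M(x+iy)\asymp|y|\qquad(x\in\tE,\ y\in\R).
\end{equation}
\end{lemma}

\begin{proof}
A point of $\tE$ which is not interior to $E$ is a limit of endpoints of the
intervals $\tJ_j$. By continuity we may therefore assume that $x$ is interior
to $E$. After real translations of both variables, $x=\phi(x)=0$. Then $\phi$
is analytic at $0$ and $\phi'(0)>0$.

Put $\eta_k:=|J_k|/d(0,J_k)\le1/c$. If $J_j$ is the gap nearest to $0$ in a
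finite family of gaps, then $d(J_k,J_j)\le2d(0,J_k)$ for every $J_k$ in that
family. Hence (\ref{sum}) yields
\begin{equation}\label{eta}
\sum_k\eta_k^2\le c^{-2}+4C_2.
\end{equation}

Let $\De_R:=\{z\in\He:|z|<R\}$ and $\Gamma_R:=\{z\in\He:|z|=R\}$. As
$r\to0$, the set $\phi(\De_r)$ contains $\De_{r'}$ with
$r'=\phi'(0)r(1+o(1))$. Furthermore, for $z\in\De_R$ the upward vertical ray
from $\phi(z)$ stays in $\He_E$ and leaves the bounded set $\phi(\De_R)$, so it
meets $\phi(\Gamma_R)$. These two remarks and the univalence of $\phi$ give
\begin{equation}\label{ann}
r'\le|\phi(z)|\le\sup_{\Gamma_R}|\phi|\qquad(z\in\De_R\setminus\De_r).
\end{equation}
In particular, $0$ is the only zero of $\phi$ in $\overline\He$, and
$$G(z):=\log\frac{\phi(z)}{\phi'(0)z},\qquad G(0)=0,$$
is continuous in $\overline\He$ and analytic at $0$. The function
$v:=\Im G=\arg\phi-\arg z$ vanishes on $E$ and satisfies $|v|\le\pi$. We
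compare the quantities
$$D(R):=\int_{\De_R}|G'|^2dm,\quad
S(R):=\int_{-R}^R\frac{|v(t)|}{|t|}\,dt,\quad
L(R):=\int_{\Gamma_R}|G'|\,|dz|.$$

First, we claim that
\begin{equation}\label{DS}
D(R)\le S(R)+\pi L(R).
\end{equation}
By (\ref{ann}), the univalent function $\log\phi$ maps $\De_R\setminus\De_r$
into a rectangle of height $\pi$. Comparing areas, we find that as $r\to0$,
\begin{equation}\label{area}
\int_{\De_R\setminus\De_r}\Bigl|\frac1z+G'(z)\Bigr|^2dm
\le\pi\log\frac Rr+\pi\sup_{\Gamma_R}\Re G+o(1).
\end{equation}
Thus $D(R)<\infty$, and the left-hand side equals
$\pi\log(R/r)+2P+D(R)+o(1)$, where
$$P:=\int_{\De_R}\frac{\Re(zG'(z))}{|z|^2}\,dm
=\int_0^\pi\Re G(Re^{i\theta})\,d\theta
=\int_0^R\frac{v(-t)-v(t)}{t}\,dt.$$
The last two expressions come from
$\Re(zG')=t\,\partial_t\Re G=\partial_\theta v$ for $z=te^{i\theta}$. The first
of them shows that $\pi\sup_{\Gamma_R}\Re G\le P+\pi L(R)$, and the second that
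$-P\le S(R)$. Now (\ref{DS}) follows from (\ref{area}).

Next, we claim that with a constant $A=A(C,C_2)$,
\begin{equation}\label{SD}
S(R)\le A\sqrt{D(R)}+A.
\end{equation}
For $0<s<|J_k|$ let $\gamma_s\subset\He$ be the semicircle with diameter
$[b_k-s,b_k+cs]$. These semicircles sweep out a half-disk $B_k$ whose diameter
lies in the closure of $\tJ_k$. Their normal speed is
$(1+c-(1-c)\cos\theta)/2\ge c$. Since $v(b_k+cs)=0$,
$$\int_{J_k}|v(t)|\,dt\le\int_0^{|J_k|}\!\!\int_{\gamma_s}|G'|\,|dz|\,ds
\le\frac1c\int_{B_k}|G'|\,dm
\le\frac{|J_k|}{c}\left(\int_{B_k}|G'|^2dm\right)^{1/2}.$$
The half-disks $B_k$ are disjoint. By the Cauchy--Schwarz inequality, the gaps
with $\tJ_k\subset(-R,R)$ contribute at most
$c^{-1}(D(R)\sum\eta_k^2)^{1/2}$ to $S(R)$. At most two other gaps meet
$(-R,R)$, and each contributes at most $\pi\eta_k\le\pi/c$. In view of
(\ref{eta}), this proves (\ref{SD}).

Since $A\sqrt D\le(A^2+D)/2$, inequalities (\ref{DS}) and (\ref{SD}) show that
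the nondecreasing function $Y:=D-A^2-2A$ satisfies $Y\le2\pi L$. Also
$L(R)^2\le\pi R\,Y'(R)$ for almost all $R$. If $Y(R_0)>0$ for some $R_0$, we
get the contradiction
$$\frac1{Y(R_0)}\ge\int_{R_0}^\infty\frac{Y'(R)}{Y(R)^2}\,dR
\ge\int_{R_0}^\infty\frac{dR}{4\pi^3R}=\infty.$$
Therefore $D\le A^2+2A$, and $S(\infty)\ole1$ by (\ref{SD}). The Schwarz
formula now gives
$$|G(iy)|=\frac1\pi\left|\int_\R\Bigl(\frac1{t-iy}-\frac1t\Bigr)v(t)\,dt\right|
\le\frac{S(\infty)}\pi\ole1\qquad(y>0),$$
that is, $|\phi(iy)|\asymp\phi'(0)y$. Letting $y\to\infty$ we see that
$\kappa\asymp\phi'(0)>0$. Hence
$\kappa y\le M(iy)\le|\phi(iy)|\ole\kappa y$, which is (\ref{lin}).
\end{proof}

Above $\tJ_j$ we compare $\phi$ with the corresponding mapping for the single
gap $J_j$, namely
$$s_j(z):=\sqrt{(z-a_j)(z-b_j)},\qquad s_j:\He\to\He.$$
Let $m_j:=(a_j+b_j)/2$. On the collars of $J_j$, apart from the points $a_j$
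and $b_j$,
\begin{equation}\label{sj}
|s_j(t)|\le|J_j|,\qquad
1\le s_j'(t)=\frac{|t-m_j|}{|s_j(t)|}
\asymp\left(\frac{|J_j|}{d(t,J_j)}\right)^{1/2}.
\end{equation}
The function $M_j(z)=M_j(\bar z):=\Im s_j(z)$, $z\in\overline\He$, vanishes on
$\R\setminus J_j$ and is harmonic elsewhere. Explicitly,
\begin{equation}\label{Mj}
2M_j(z)^2=|z-a_j||z-b_j|-(x-a_j)(x-b_j)+y^2\qquad(z=x+iy).
\end{equation}

\begin{lemma}\label{lem2}
If $\Re z\in\tJ_j$, then $M(z)\asymp M_j(z)$.
\end{lemma}

\begin{proof}
Consider the rectangle $\{x+iy:\ x\in\tJ_j,\ |y|<|J_j|\}$. On its vertical
sides, (\ref{her}) applied to $s_j$ and (\ref{sj}) give
$|y|\le M_j(x+iy)\le s_j'(x)|y|\ole|y|$. So $M\asymp M_j$ there by
Lemma~\ref{lem1}. Harnack's inequality carries this relation from the corners
to the horizontal sides. Both functions vanish on the collars and are harmonic
in the rest of the rectangle, so $M\asymp M_j$ throughout it by the maximum
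principle. For $|y|\ge|J_j|$, Harnack's inequality shows in the same way that
both functions are comparable to $|y|$.
\end{proof}

\begin{lemma}\label{lem3}
Let $x_1,x_2\in E$, $h:=x_2-x_1>0$, $x_0:=(x_1+x_2)/2$, and
$\rho:=\rho_E(x_1,x_2)$.

(i) We have $M(x_0+ih/2)\le7\rho$. Consequently, $\rho\oge h$.

(ii) If $x_1,x_2\in\tE$, then $\rho\ole h$.

(iii) If $x_1$ and $x_2$ lie in the same collar of $J_j$ and
$d_j:=d([x_1,x_2],J_j)$, then
$$\rho\asymp|s_j(x_2)-s_j(x_1)|\asymp
h\left(\frac{|J_j|}{d_j+h}\right)^{1/2}.$$
\end{lemma}

\begin{proof}
(i) The function
$$w(z):=\Im\frac{-\rho}{\phi(z)-\phi(x_1)+i\rho}
=\frac{\rho\,(M(z)+\rho)}{|\phi(z)-\phi(x_1)+i\rho|^2}
\le\frac{\rho}{M(z)+\rho}$$
is positive, bounded, and harmonic in $\He$, and $w\ge1/4$ on $[x_1,x_2]$. This
interval has harmonic measure $1/2$ at $x_0+ih/2$. Thus $w(x_0+ih/2)\ge1/8$,
which gives the first assertion. The second follows from
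$M(z)\ge\kappa\,\Im z$.

(ii) By the Schwarz--Pick inequality and Lemma~\ref{lem1},
$$|\phi(x_2+iy)-\phi(x_1+iy)|^2\le
\frac{M(x_1+iy)}{y}\,\frac{M(x_2+iy)}{y}\,h^2\ole h^2\qquad(y>0).$$
Hence $\phi(x_2)-\phi(x_1)\ole h$. The set $\phi([x_1,x_2])$ consists of
$[\phi(x_1),\phi(x_2)]$ and the slits $J_j'$ with $J_j\subset[x_1,x_2]$. By
Lemma~\ref{lem2}, these slits have heights $\max_{J_j}M\ole|J_j|\le h$.

(iii) Divide the relation $M(t+iy)\asymp M_j(t+iy)$ by $y$ and let $y\to+0$.
This gives $\phi'(t)\asymp s_j'(t)$ for $x_1<t<x_2$. It remains to integrate
and use (\ref{sj}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
In the first two cases of the definition of $\tau_E$, the points $x_1,x_2$ lie
in one collar, and Lemma~\ref{lem3}(iii) applies. In the third case, by
Lemma~\ref{lem3}(i), we only need the inequality $\rho_E(x_1,x_2)\ole h$.

This inequality holds if $x_1,x_2$ lie in the closure of $\tJ_j$ and
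$h>c|J_j|$, because $\operatorname{diam}\phi(\tJ_j)\ole|J_j|$ by
Lemma~\ref{lem3}(ii). This settles the third case when $[x_1,x_2]$ is contained
in some $\tJ_j$. Otherwise $[x_1,x_2]$ meets $\tE$. Cut it at its first and
last points in $\tE$, and estimate the at most three pieces separately.
Lemma~\ref{lem3}(ii) applies to the middle piece. An outer piece lies in the
closure of some $\tJ_j$ and has an endpoint in common with $\tJ_j$. Either it
is longer than $c|J_j|$, a case just treated, or it lies in a collar and
Lemma~\ref{lem3}(iii) applies with $d_j+h=c|J_j|$.
\end{proof}

\section{Auxiliary Entire Functions}

Fix $\si>0$. We use the Jackson-type kernel
$$K(z):=c_0\left(\frac{\sin(z/6)}{z}\right)^6,\qquad\int_\R K(t)\,dt=1.$$
It is even and entire, and
\begin{equation}\label{K}
|K(z)|\ole e^{|\Im z|}(1+|z|)^{-6}\qquad(z\in\C).
\end{equation}
For a bounded Borel function $F$ on $\R$ set
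$$TF(z):=\si\int_\R F(t)K(\si(z-t))\,dt,\qquad
[F]:=\sup_{t,t'\in\R}\frac{|F(t)-F(t')|}{1+\si|t-t'|}.$$
By (\ref{K}), $TF\in E_\si$. If $F$ is even, so is $TF$. If $F$ vanishes
outside an interval $I$, where $I=\R$ is allowed, then
\begin{equation}\label{jack}
|F(t)-TF(t)|\ole[F]\,(1+\si d(t,I))^{-4}\qquad(t\in\R).
\end{equation}
Indeed, $F(t)-TF(t)=\int_\R(F(t)-F(t-u/\si))K(u)\,du$. The integrand vanishes
for $|u|<\si d(t,I)$, and its modulus is $\ole[F](1+|u|)^{-5}$.

We transfer (\ref{jack}) to $\R\setminus J_j$ by splitting a function into its
even and odd parts and substituting a square root. Both devices are classical
for symmetric pairs of intervals (cf. \cite{ach}). What matters here is the
decay of the error.

\begin{lemma}\label{lem4}
Let $|J_j|\ge1/\si$ and $\ve>0$. Suppose that $q$ is continuous on
$\R\setminus J_j$, vanishes outside $\tJ_j$, and satisfies
\begin{equation}\label{q}
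|q(x_2)-q(x_1)|\le\ve\,(1+\si|s_j(x_2)-s_j(x_1)|)
\end{equation}
whenever $x_1$ and $x_2$ lie in the same collar of $J_j$. Then there is an
entire function $g$ such that
\begin{equation}\label{err}
|q(x)-g(x)|\ole\ve\,(1+\si d(x,\tJ_j))^{-3}\qquad(x\in\R\setminus J_j),
\end{equation}
\begin{equation}\label{gro}
|g(z)|\le B\ve\,e^{\si|\Im z|}(1+|z-m_j|)^{-5}\qquad(z\in\C),
\end{equation}
where $B$ depends only on $\si$ and $C_1$.
\end{lemma}

\begin{proof}
We may assume that $J_j=(-l,l)$, so that $1/\si\le2l\le C_1$. Let
$p(t):=\sqrt{t^2+l^2}$ for $t\in\R$, and define $t_0\in(0,2l)$ by
$p(t_0)=(1+C)l$. The functions $Q_\pm(t):=q(\pm p(t))$ are even and vanish
outside $I:=(-t_0,t_0)$. Since $Q_\pm(t)=Q_\pm(\min(|t|,t_0))$, assumption
(\ref{q}) gives
$$[Q_\pm]\le\ve,\qquad|Q_\pm|\le\ve(1+\si t_0)\le4\ve\si l.$$
Put
$$U:=\frac{Q_++Q_-}2,\qquad V:=\frac lp\cdot\frac{Q_+-Q_-}2.$$
As $l/p\le1$ and $|(l/p)'|\le1/l$, we have $[U]\le\ve$, $[V]\le5\ve$, and
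$|U|,|V|\le4\ve\si l$. Moreover,
$$q(x)=U(t)+\frac xl\,V(t)\qquad(|x|\ge l,\ t=\sqrt{x^2-l^2}\,).$$
Define
$$g(z):=TU(\zeta)+\frac zl\,TV(\zeta),\qquad\zeta^2=z^2-l^2.$$
The functions $TU$ and $TV$ are even and entire, so $g$ is well defined and
entire.

Let $|x|\ge l$, $t=\sqrt{x^2-l^2}$, and $d:=d(x,\tJ_j)$. Since $|p'|\le1$, we
have $d(t,I)\ge d$. Also $|x|/l\le2+d/l\le2(1+\si d)$. Hence (\ref{err})
follows from (\ref{jack}) applied to $U$ and $V$.

Since $|\zeta-z||\zeta+z|=l^2$, the sign of $\zeta$ can be chosen so that
$|\zeta-z|\le l$. Then $|(\zeta-t)-z|\le3l\le2C_1$ for $t\in I$. By (\ref{K}),
$|K(\si(\zeta-t))|$ is at most $e^{\si|\Im z|}(1+|z|)^{-6}$ times a constant
depending only on $\si$ and $C_1$. Integrating over $I$ and using
$|z|/l\le2\si|z|$, we obtain (\ref{gro}).
\end{proof}

\section{Proof of Theorem \ref{th2}}

Let $\ve:=\om(1/\si)$. By (\ref{om}),
\begin{equation}\label{f}
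|f(x_2)-f(x_1)|\le2\ve\,(1+\si\rho_E(x_1,x_2))\qquad(x_1,x_2\in E).
\end{equation}
Let $\tilde f$ be the bounded function on $\R$ which equals $f$ on $\tE$ and is
linear on the closure of each $\tJ_j$. Then
\begin{equation}\label{ft}
|\tilde f(x_2)-\tilde f(x_1)|\ole\ve\,(1+\si|x_2-x_1|)\qquad(x_1,x_2\in\R).
\end{equation}
Indeed, for $x_1,x_2\in\tE$ this follows from (\ref{f}) and
Lemma~\ref{lem3}(ii). By linearity it then holds for two points in the closure
of the same $\tJ_j$. Any other interval splits into at most three intervals of
these two kinds. From (\ref{ft}) and (\ref{jack}) we obtain
\begin{equation}\label{Tf}
\sup_\R|\tilde f-T\tilde f|\ole\ve.
\end{equation}

Define $q_j:=f-\tilde f$ on the collars of $J_j$ and $q_j:=0$ outside $\tJ_j$.
The two definitions agree at the endpoints of $\tJ_j$. On $E$ we have
$$f=\tilde f+\sum_jq_j,$$
and at each point at most one term of the sum is nonzero. By (\ref{f}),
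Lemma~\ref{lem3}(iii), (\ref{ft}), and the inequality $s_j'\ge1$, each $q_j$
satisfies (\ref{q}) with $\ve$ replaced by a constant multiple of $\ve$.

If $|J_j|<1/\si$, then (\ref{q}) and (\ref{sj}) give $|q_j|\ole\ve$, since
$q_j$ vanishes at the outer ends of the collars. For each of the remaining gaps
let $g_j$ be the function provided for $q_j$ by Lemma~\ref{lem4}, and set
$$g:=T\tilde f+\sum_{|J_j|\ge1/\si}g_j.$$
The midpoints $m_j$ in this sum are at least $1/\si$ apart. By (\ref{gro}), the
series converges locally uniformly and its sum is $O(e^{\si|\Im z|})$. Thus
$g\in E_\si$.

The intervals $\tJ_j$ in the sum are disjoint and longer than $1/\si$. Hence at
most one of them contains a given point $x\in E$, and the $n$th one on either
side of $x$ is at distance at least $(n-1)/\si$ from $x$. By (\ref{Tf}) and
(\ref{err}),
$$|f(x)-g(x)|\ole\ve+\ve\sum_{n=1}^\infty n^{-3}\ole\om(1/\si)
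\qquad(x\in E).$$
\hfill$\Box$

\section{Proof of Theorem \ref{th3}}

We first establish a Bernstein inequality in the metric $\rho_E$. Its starting
point, (\ref{maj}) below, is a rough form of the Akhiezer--Levin majorant
estimate \cite{akhlev}, whose short proof we include.

\begin{lemma}\label{lem5}
If $g\in E_\si$ is bounded on $E$, then
$$|g(x_2)-g(x_1)|\ole\si\rho_E(x_1,x_2)\,\|g\|_{C(E)}\qquad(x_1,x_2\in E).$$
\end{lemma}

\begin{proof}
We may assume that $\|g\|_{C(E)}=1$. The continuous function
$$u:=\max\{0,\ \log|g|-2\si M/\kappa\}$$
is subharmonic off $E$, nonnegative, and zero on $E$. Hence it is subharmonic
in $\C$. Since $M(x+iy)\ge\kappa|y|$ and $\log|g(z)|\le\frac54\si|z|+O(1)$, it
is bounded where $|y|\ge|x|$. In the two remaining right angles it is
$O(1+|z|)$, so it is bounded there too by the Phragm\'en--Lindel\"of principle.
A bounded subharmonic function in $\C$ is constant. Thus $u=0$, that is,
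\begin{equation}\label{maj}
|g(z)|\le\exp(2\si M(z)/\kappa)\qquad(z\in\C).
\end{equation}

Let $x_1<x_2$, and let $h$, $x_0$, $\rho$ be as in Lemma~\ref{lem3}. The
assertion is trivial if $\si\rho\ge1$. Otherwise $R:=h/(2\si\rho)>h/2$. By
(\ref{Mj}), each $M_j(x+iy)$ increases with $|y|$. So Lemmas~\ref{lem1}
and~\ref{lem2} give $M(x+iy)\ole M(x+iR)$ for all $x\in\R$ and $|y|\le R$.
Using in turn this fact with Harnack's inequality, then (\ref{her}), and then
Lemma~\ref{lem3}(i), we obtain
$$\max_{|z-x_0|\le R}M(z)\ole M(x_0+iR)\le\frac{2R}{h}\,M(x_0+ih/2)
\le\frac7\si.$$
By (\ref{maj}), $|g|\ole1$ in this disk. The Schwarz lemma now yields
$|g(x_k)-g(x_0)|\ole h/R=2\si\rho$ for $k=1,2$.
\end{proof}

We finish, as in \cite{and}, with Bernstein's dyadic argument. Let
$\de:=\rho_E(x_1,x_2)$. If $\de>1/2$, then
$|f(x_2)-f(x_1)|\le2\|f\|_{C(E)}\le4\Omega(\de)$. Otherwise take $n\ge1$ with
$2^{-n-1}<\de\le2^{-n}$. For $1\le k\le n$ choose $e_k\in E_{2^k}$ with
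$\|f-e_k\|_{C(E)}\le2\om(2^{-k})$, and write
$$f=(f-e_n)+e_1+\sum_{k=2}^n(e_k-e_{k-1}).$$
The increment of $f-e_n$ between $x_1$ and $x_2$ is at most
$4\om(2^{-n})\le8\de\,2^n\om(2^{-n})$. To the other terms we apply
Lemma~\ref{lem5}, noting that $\|e_1\|_{C(E)}\le\|f\|_{C(E)}+2\om(1/2)$ and, by
(\ref{om}), $\|e_k-e_{k-1}\|_{C(E)}\le10\,\om(2^{-k})$. This gives
$$|f(x_2)-f(x_1)|\ole\de\left(\|f\|_{C(E)}+\sum_{k=1}^n2^k\om(2^{-k})\right).$$
Since $2^k\om(2^{-k})\le2\int_{2^{-k}}^{2^{1-k}}\om(t)t^{-2}dt$, the right-hand
side is at most $2\Omega(\de)$.
\hfill$\Box$

\end{document}
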